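\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\bs}{\boldsymbol\sigma_n}
\newcommand{\intv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\inj}{inj}

\title{A short proof of universality for the small cycles of words\\
in conjugation invariant random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
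Kammoun and Ma\"ida proved that the small cycle counts of a word in independent
conjugation invariant random permutations with few short cycles converge, with
all their moments, to a universal limit. We give a short, self-contained proof.
Each maximal power of a letter in the word is treated as a single edge of a
graph. A factorial moment then becomes a finite sum over quotients of a union of
polygons, in which one term tends to $1$ and all the others tend to $0$. Nica's
theorem on uniform permutations, on which the original proof relies, is not used
and comes out as a special case. The argument also works under slightly weaker
assumptions.
\end{abstract}

\section{Introduction and statement of the results}

This note gives a direct proof of the main theorem of \cite{KM22}, which
describes the cycles of bounded length of a word in independent random
permutations.

The model for such statements is the case of one uniform permutation. Write
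$\mathfrak S_n$ for the group of permutations of $\intv n=\{1,\dots,n\}$,
$\#_\ell\sigma$ for the number of $\ell$-cycles of $\sigma$, and
$\fix(\sigma)=\#_1\sigma$. Throughout, $\xi_1,\xi_2,\dots$ are independent
Poisson variables with $\E\,\xi_\ell=1/\ell$, and limits are taken as
$n\to\infty$.

\begin{theorem}[classical, see \cite{ABT}]\label{th:classical}
If $\rho_n$ is uniform on $\mathfrak S_n$, then for every $d'\ge1$ the vector
$(\#_\ell\rho_n)_{\ell\le d'}$ converges to $(\xi_\ell)_{\ell\le d'}$, in
distribution and with all joint moments.
\end{theorem}

When a permutation $\pi$ is raised to the power $d$, each of its $c$-cycles
splits into $\gcd(c,d)$ cycles of equal length. Hence
\begin{equation}\label{eq:power}
\#_\ell(\pi^d)=\sum_{c\,:\,c=\ell\gcd(c,d)}\gcd(c,d)\,\#_c\pi ,
\qquad\text{and we set}\qquad
\xi^{(d)}_\ell:=\sum_{c\,:\,c=\ell\gcd(c,d)}\gcd(c,d)\,\xi_c .
\end{equation}
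Both sums are finite. Now let $F_k$ be the free group on $x_1,\dots,x_k$. Every
$w\ne1$ in $F_k$ equals $\Omega^d$ for some $d\ge1$ and some $\Omega$ that is
not a proper power. Nica \cite{Nica} discovered that, when independent uniform
permutations are substituted for the letters, the number of $\ell$-cycles of $w$
converges to $\xi_\ell^{(d)}$, whatever $\Omega$ is. Kammoun and Ma\"ida
extended this to the following class of distributions.

\begin{definition}
A random permutation $\sigma_n\in\mathfrak S_n$ is \emph{conjugation invariant}
if $\tau\sigma_n\tau^{-1}$ has the law of $\sigma_n$ for each
$\tau\in\mathfrak S_n$.
\end{definition}

\begin{assumption}[\cite{KM22}]\label{ass}
Given finite sets $S_1,S_2$ of positive integers, a sequence $(\sigma_n)$ has
\emph{few short cycles} with respect to $(S_1,S_2)$
\begin{itemize}
\item in the \emph{weak sense} if $\#_c\sigma_n/\sqrt n\to0$ for $c\in S_1$ and
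$\#_c\sigma_n/n\to0$ for $c\in S_2$, in probability;
\item in the \emph{strong sense} if
$\E\prod_{i=1}^p\#_{c_i}\sigma_n=o(n^{p/2})$ for all $p\ge1$ and
$c_1,\dots,c_p\in S_1$, and $\E\,\#_c\sigma_n=o(n)$ for all $c\in S_2$.
\end{itemize}
\end{assumption}

The sets $S_1,S_2$ are read off the word. A \emph{syllable} of \emph{color} $j$
is an element $x_j^b$ with $b\in\mathbb Z\setminus\{0\}$. Every $w\neq1$ is in a
unique way a product of syllables in which neighbors have different colors. We
call $w$ \emph{alternating} if its first and last syllables also have different
colors; this is the condition $k_1\ne k_r$ of \cite{KM22}. Put
\[
B_j=\{\pm b:\ x_j^b\text{ is a syllable of }w\}.
\]
Let $\widehat{\mathcal N}_j(w)$ be the set of positive divisors of elements of
$B_j$, and let
\[
\mathcal N_j(w)=\intv{\max B_j}\cup\{|b|+|b'|:\ b,b'\in B_j\}.
\]
All three sets are empty if $x_j$ does not occur in $w$.

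If $(\sigma_{j,n})$ has few short cycles with respect to
$(\widehat{\mathcal N}_j(w),\mathcal N_j(w))$ in the strong sense, then
\begin{align}
\E\prod_{i=1}^p\fix\big(\sigma_{j,n}^{b_i}\big)&=o(n^{p/2})
&&\text{for all }p\ge1\text{ and }b_1,\dots,b_p\in B_j,\tag{H1}\label{H1}\\
\E\fix\big(\sigma_{j,n}^{b-b'}\big)&=o(n)
&&\text{for all }b\ne b'\text{ in }B_j.\tag{H2}\label{H2}
\end{align}
Both follow from $\fix(\sigma^a)=\sum_{c\mid a}c\,\#_c\sigma$. For \eqref{H2},
note that $|b-b'|\le2\max B_j$, so a divisor of $b-b'$ larger than $\max B_j$ can
only be $|b-b'|$ itself, which then equals $|b|+|b'|$.

The next two statements contain Theorem 1.5 and Corollary 1.6 of \cite{KM22}.

\begin{theorem}\label{th:main}
Let $w=\Omega^d\in F_k$ be alternating, where $d\ge1$ and $\Omega$ is not a
proper power. Let $\bs=(\sigma_{1,n},\dots,\sigma_{k,n})$ consist of independent
conjugation invariant permutations. Suppose that each $(\sigma_{j,n})$ has few
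short cycles with respect to $(\widehat{\mathcal N}_j(w),\mathcal N_j(w))$ in the
strong sense or, more generally, satisfies \eqref{H1} and \eqref{H2}. Then, for
every $d'\ge1$,
\[
\big(\#_1w(\bs),\dots,\#_{d'}w(\bs)\big)\longrightarrow
\big(\xi_1^{(d)},\dots,\xi_{d'}^{(d)}\big)
\]
in distribution and with all joint moments. In particular, the limit depends
only on $d$ and $d'$.
\end{theorem}

\begin{corollary}\label{cor:weak}
The convergence in distribution still holds if ``strong sense'' is replaced by
``weak sense''.
\end{corollary}

By Theorem \ref{th:classical}, uniform permutations satisfy \eqref{H1} and
\eqref{H2}. Since every $w\ne1$ is conjugate to an alternating word or to a
syllable, Nica's theorem follows from Theorems \ref{th:classical} and
\ref{th:main} and from \eqref{eq:power}.

Let us place the proof among earlier ones. Linial and Puder
\cite[Section 4]{LP} simplified Nica's argument in the uniform case.
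Permutations with restricted cycle lengths were studied by Neagu \cite{Neagu} and
Benaych-Georges \cite{BG}, random actions of free products by Puder and Zimhoni
\cite{PZ}, and products of conjugation invariant permutations in \cite{KM20}.
For general words under Assumption \ref{ass}, the only previous proof we know is
that of \cite{KM22}. It follows trajectories letter by letter, classifies the
resulting paths and cycles by their marked vertices, and compares their
probabilities with those of the uniform model. It then invokes Nica's theorem to
single out the dominant graphs, and reaches the moments through fillings of Young
diagrams.

Several ideas below come from earlier work. The expansion of moments over
quotients of polygons, and the role of the non-power condition, are those of
\cite{Nica,LP}. The factorization \eqref{eq:factor} over colors is a basic
identity of Male's theory of traffics \cite{Male}. The remark that a point where
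the letter changes is shared by two colors, and so should count one half for
each, is made in \cite{KM22}, where such points are the red vertices.

The simplification comes from keeping \emph{only} these points, and never looking
at what a trajectory does inside a syllable. The probabilistic part of the proof
then rests on one trivial fact: a solution of a connected system of equations
$y'=\sigma^b(y)$ is determined by the value of one unknown. This gives the limit
of every term of every factorial moment directly. The classification, the
comparison estimates, Nica's theorem and the Young diagrams are no longer needed,
and the only outside tool is the method of moments.

\section{Technical lemmas}\label{sec:lemmas}

In this section and the next, the permutations $\sigma_j=\sigma_{j,n}$ are
independent, conjugation invariant, and satisfy \eqref{H1} and \eqref{H2}. All
syllables of color $j$ have their exponent in $B_j$. We write
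$(n)_m=n(n-1)\cdots(n-m+1)$ and use the following vocabulary.

\begin{itemize}
\item A \emph{graph} $G$ has a finite set of vertices, none of them isolated, and
a set of edges $u\xrightarrow{\,s\,}v$ labeled by syllables. We regard
$u\xrightarrow{\,s\,}v$ and $v\xrightarrow{s^{-1}}u$ as the same edge. There may
be several edges from $u$ to $v$, with different labels. Loops are allowed and
count twice in the degree. The number of vertices is denoted by $|G|$.
\item $G_j$ is the graph formed by the edges of color $j$ and their endpoints. A
\emph{matching} is a graph, possibly empty, in which all degrees equal $1$.
\item A \emph{solution} of $G$ is a map $f$ from its vertices to $\intv n$ such
that $f(v)=\sigma_j^b(f(u))$ for every edge $u\xrightarrow{x_j^b}v$. We denote by
$\sol(G)$ the number of solutions and by $\inj(G)$ the number of injective ones.
\item Given a partition $P$ of the vertices, the \emph{quotient} $G/P$ has the
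blocks $[u]$ as vertices, and an edge $[u]\xrightarrow{\,s\,}[v]$ for each edge
$u\xrightarrow{\,s\,}v$ of $G$. Edges that become equal are merged. Thus
$\inj(G/P)$ counts the solutions of $G$ whose level sets are the blocks of $P$.
\end{itemize}

The assumptions on short cycles enter only through the first lemma.

\begin{lemma}\label{lem:one}
If all edges of $G$ have the same color, then $n^{-|G|/2}\,\E\inj(G)$ tends to
$1$ if $G$ is a matching, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Write $x$ for the letter and $\sigma$ for the corresponding permutation.

A matching with $m$ edges has $2m$ vertices and $n^m$ solutions. Two given
vertices take the same value in $n^{m-1}$ solutions if they lie on different
edges, and in $n^{m-1}\fix(\sigma^b)$ solutions if they are joined by an edge
labeled $x^b$. As $\E\fix(\sigma^b)=o(n)$, we get $\E\inj(G)=n^m-o(n^m)$.

Suppose now that $G$ is not a matching. With $K$ ranging over its connected
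components,
\[
n^{-|G|/2}\inj(G)\le\prod_KZ_K,\qquad\text{where }Z_K:=n^{-|K|/2}\sol(K).
\]
A solution of $K$ is determined by its value at any one vertex. Hence
$\sol(K)\le n$, and $Z_K\le1$ whenever $|K|\ge2$.

A component with a single vertex carries a loop, labeled $x^b$ say, so that
$Z_K\le\fix(\sigma^b)/\sqrt n$. If there are such components, we bound the other
factors by $1$ and conclude by \eqref{H1}.

If there are none, all factors are at most $1$, and it suffices to show that
$\E Z_K\to0$ for one component. Take a component $K$ that is not a single edge.
One of the following holds.
\begin{itemize}
\item $|K|\ge3$. Then $Z_K\le n^{-1/2}$.
\item $|K|=2$ and $K$ has a loop labeled $x^b$. Then $Z_K\le\fix(\sigma^b)/n$.
\item $|K|=2$ and $K$ has two edges from $u$ to $v$, labeled $x^b\neq x^{b'}$.
Then every solution satisfies $\sigma^b(f(u))=\sigma^{b'}(f(u))$, so
$Z_K\le\fix(\sigma^{b-b'})/n$.
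\end{itemize}
By \eqref{H1} and \eqref{H2}, $\E Z_K\to0$ in each case.
\end{proof}

Independence now lets us put the colors together.

\begin{lemma}\label{lem:several}
Suppose that every vertex of $G$ meets edges of at least two colors. Then
$\E\inj(G)$ tends to $1$ if all degrees in $G$ equal $2$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Let $n\ge|G|$. If $f$ solves $G_j$ for $\sigma_j$, then $\tau\circ f$ solves it
for $\tau\sigma_j\tau^{-1}$. By conjugation invariance, all injective maps
therefore have the same probability of solving $G_j$, namely
$\E\inj(G_j)/(n)_{|G_j|}$. By independence,
\begin{equation}\label{eq:factor}
\E\inj(G)=(n)_{|G|}\prod_{j=1}^k\frac{\E\inj(G_j)}{(n)_{|G_j|}}
=(1+o(1))\;n^{|G|-\frac12\sum_j|G_j|}\;
\prod_{j=1}^k\frac{\E\inj(G_j)}{n^{|G_j|/2}} .
\end{equation}
Each vertex belongs to at least two of the $G_j$. So the exponent
$|G|-\frac12\sum_j|G_j|$ is nonpositive, and it vanishes if and only if each
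vertex belongs to exactly two of them. By Lemma \ref{lem:one}, the limit is $1$
if each vertex meets exactly two colors and has degree $1$ in both, and is $0$
otherwise. Under our hypothesis, this condition says that all degrees equal $2$.
\end{proof}

The last lemma is deterministic. Let $\Omega=s_{q-1}\cdots s_1s_0$ be an
alternating word, split into its syllables, and extend $(s_i)$ to a $q$-periodic
sequence indexed by $\mathbb Z$. Then $s_i$ and $s_{i+1}$ have different colors
for every $i$. The \emph{polygon of} $\Omega^\ell$ is the graph with vertex set
$\mathbb Z/q\ell\mathbb Z$ and edges $u\xrightarrow{s_u}u+1$. Its \emph{roots}
are the $\ell$ multiples of $q$.

\begin{lemma}\label{lem:rigid}
Assume that $\Omega$ is alternating and is not a proper power. Let $C$ be a
disjoint union of polygons of powers of $\Omega$, and let $P$ be a partition of
its vertices with at most one root in each block. If all degrees in $C/P$ equal
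$2$, then $P$ is the partition into singletons.
\end{lemma}

\begin{proof}
Each vertex of $C/P$ meets exactly two edges, which have different colors and are
not loops. Hence a walk in $C/P$ that changes color at every step is determined
by its starting point and its first edge.

Let $[u]=[v]$, and choose integers $i<i'$ congruent modulo $q$ to $u$ and $v$
respectively. The three walks
\[
([u+t])_{t\ge0},\qquad([v-t])_{t\ge0},\qquad([v+t])_{t\ge0}
\]
start at the same vertex and change color at every step. The last two leave this
vertex by its two edges, so the first walk coincides with one of them.

If it coincides with the second, comparing labels gives
$s_{i+t}=s_{i'-1-t}^{-1}$ for all $t\ge0$. For $t=\lfloor(i'-1-i)/2\rfloor$ the
two indices are equal or consecutive. This is impossible, since no syllable is
its own inverse and consecutive syllables have different colors.

So it coincides with the third: $[u+t]=[v+t]$ and $s_{i+t}=s_{i'+t}$ for all
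$t\ge0$. Then $g=\gcd(i'-i,q)$ is a period of the sequence of syllables, and
$\Omega=(s_{g-1}\cdots s_0)^{q/g}$. This forces $g=q$, that is,
$i\equiv i'\pmod q$. We can therefore choose $t\ge0$ such that $u+t$ and $v+t$
are both roots. These roots lie in the same block, so they are equal, and $u=v$.
\end{proof}

\section{Asymptotics of factorial moments}

\begin{proposition}\label{prop:moments}
Let $\Omega$ be alternating and not a proper power, and let $\pi=\Omega(\bs)$.
For all $L\ge1$ and all integers $m_1,\dots,m_L\ge0$,
\[
\E\prod_{\ell=1}^L(\#_\ell\pi)_{m_\ell}\longrightarrow
\prod_{\ell=1}^L\ell^{-m_\ell}.
\]
\end{proposition}

\begin{proof}
Let $C$ be the disjoint union, over $\ell\le L$, of $m_\ell$ copies of the
polygon of $\Omega^\ell$. A solution $f$ of the polygon of $\Omega^\ell$ is
determined by $y=f(0)$, which can be any fixed point of $\pi^\ell$. Its values at
the roots are $y,\pi(y),\dots,\pi^{\ell-1}(y)$. Thus a solution of $C$ that is
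injective on the set of all roots amounts to the choice, for each copy of the
polygon of $\Omega^\ell$, of an $\ell$-cycle of $\pi$ with a marked point, the
chosen cycles being distinct. Sorting these solutions by their level sets, we get
\begin{equation}\label{eq:expand}
\prod_{\ell=1}^L\ell^{m_\ell}(\#_\ell\pi)_{m_\ell}=\sum_P\inj(C/P),
\end{equation}
where $P$ runs over the partitions with at most one root in each block. This
finite set of partitions does not depend on $n$.

Every vertex of $C$, and hence of $C/P$, meets at least two colors. By Lemmas
\ref{lem:several} and \ref{lem:rigid}, $\E\inj(C/P)$ tends to $1$ for the
partition into singletons and to $0$ for every other $P$. So the expectation of
\eqref{eq:expand} tends to $1$.
\end{proof}

For example, take $\Omega=x_2^{b_2}x_1^{b_1}$ and put
$\phi_j=\E\fix(\sigma_j^{b_j})$. The polygon of $\Omega$ has two vertices, hence
two quotients, and \eqref{eq:factor} and \eqref{eq:expand} give
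\[
\E\fix(\pi)=\frac{(n-\phi_1)(n-\phi_2)}{n(n-1)}+\frac{\phi_1\phi_2}{n}.
\]
The second term explains the scale $\sqrt n$ in \eqref{H1}.

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor:weak}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $\Omega=h\Omega_0h^{-1}$ without cancellation, with $\Omega_0$ cyclically
reduced. There is no cancellation in $w=h\Omega_0^dh^{-1}$ either, so $\Omega$
has the same first letter and the same last letter as $w$. Hence $\Omega$ is
alternating, and the syllables of $w$ are those of $\Omega$ repeated $d$ times.
Proposition \ref{prop:moments} therefore applies to $\pi=\Omega(\bs)$.

Since $\E(\xi_c)_m=c^{-m}$, the joint factorial moments of $(\#_c\pi)_{c\le dd'}$
converge to those of $(\xi_c)_{c\le dd'}$. By linearity, so do the joint moments.
Convergence of all joint factorial moments to those of independent Poisson
variables implies convergence in distribution (the method of moments, see
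\cite[Section 6.1]{JLR}). Finally $w(\bs)=\pi^d$, and the fixed linear map
\eqref{eq:power} preserves both modes of convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
We truncate, as in \cite{KM22}. Condition each $\sigma_{j,n}$ on the event that
$\#_c\sigma_{j,n}\le\sqrt n$ for all $c\in\widehat{\mathcal N}_j(w)$, whose
probability tends to $1$. This preserves independence and conjugation invariance,
and changes the law of $\bs$ by $o(1)$ in total variation. The ratios in the weak
form of Assumption \ref{ass} still tend to $0$ in probability, and are now
bounded by $1$. By bounded convergence the strong form holds, so Theorem
\ref{th:main} applies to the conditioned permutations. The total variation bound
transfers the convergence in distribution to the original ones.
\end{proof}

\section{Discussion about the assumptions}

The proof is complete. We add three remarks on what it requires.

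\subsection{Fixed points}

Let $r_j$ be the total number of occurrences of $x_j^{\pm1}$ in $w$. To find the
limit of $\E\fix(w(\bs))=\sum_{\ell\mid d}\ell\,\E\,\#_\ell\pi$, we only need
Proposition \ref{prop:moments} for a single polygon, that of $\Omega^\ell$ with
$\ell\mid d$. Distinct loops of a quotient come from distinct edges of the
polygon, so \eqref{H1} is used only when $\sum_i|b_i|\le r_j$. Hence
$\E\fix(w(\bs))$ tends to the number of divisors of $d$ even if the mixed moments
in Assumption \ref{ass} are controlled only for $\sum_ic_i\le r_j$. This recovers
\cite[Theorem 3.1]{KM22}.

\subsection{Cycle lengths that need no control}

Conditions \eqref{H1} and \eqref{H2} can be strictly weaker than those of
\cite{KM22}. For $w=x_1x_2x_1x_2^7$, they involve $\fix(\sigma_{2,n}^a)$ only for
$|a|\in\{1,2,6,7,8,14\}$. So $\sigma_{2,n}$ may have $\lfloor n/5\rfloor$ cycles
of length $5$, although $5\in\mathcal N_2(w)$.

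\subsection{Optimality for a given set of exponents}

We do not claim that \eqref{H1} and \eqref{H2} are necessary for each individual
word; see \cite[Section 5]{KM22} for that question. For identically distributed
permutations, however, they cannot be weakened if only the set of exponents is
prescribed.

\begin{proposition}
Let $B=-B$ be a finite set of nonzero integers, and let
$\sigma_{1,n},\sigma_{2,n}$ be independent with the same conjugation invariant
law. If the conclusion of Theorem \ref{th:main} holds for every alternating word
of $F_2$ with exponents in $B$, then \eqref{H1} and \eqref{H2} hold with
$B_1=B_2=B$.
\end{proposition}

\begin{proof}
The identities \eqref{eq:factor} and \eqref{eq:expand} use no assumption on short
cycles. Fix $b\in B$, and put $X=\fix(\sigma_{1,n}^b)$ and $\Omega=x_2^bx_1^b$.
If $C$ consists of $p$ copies of the polygon of $\Omega$, the partition whose
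blocks are these copies contributes $(\E(X)_p)^2/(n)_p$ to the expectation of
\eqref{eq:expand}. The case $p=1$ gives $\E X=O(\sqrt n)$, for each $b\in B$.
This is enough for the matching case of Lemma \ref{lem:one}. So, for every
alternating non-power word with exponents in $B$, the partition into singletons
contributes $1+o(1)$. As the total tends to $1$, all other contributions tend
to $0$.

In particular $\E(X)_p=o(n^{p/2})$ for all $p\ge1$. Hence $\E X^p=o(n^{p/2})$,
and H\"older's inequality gives \eqref{H1}.

For $b'\ne b$ in $B$, the word $x_2^bx_1^{b'}x_2^bx_1^b$ is not a proper power,
and its polygon is a square. Let $G$ be the quotient that identifies opposite
vertices. Then $G_2$ is a single edge, while $G_1$ consists of two parallel edges
labeled $x_1^b$ and $x_1^{b'}$. Since $\E\inj(G)\to0$, \eqref{eq:factor} gives
$\E\inj(G_1)=o(n)$. Finally $\fix(\sigma_{1,n}^{b-b'})=\sol(G_1)\le\inj(G_1)+X$,
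which proves \eqref{H2}.
\end{proof}

\end{document}
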